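\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\opt}{\textsf{Opt}}
\newcommand{\alg}{\textsf{Alg}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\begin{document}

\title{Online Skewed-Associative Caching without Reorganization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study online caching when each item may occupy only certain slots, and moving
an item between slots costs as much as fetching it. If such moves are free, every
cache with $k$ slots is known to have an $O(\log^2 k)$-competitive randomized
algorithm. We show that if they are not, the randomized competitive ratio is
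$k^{1-o(1)}$, already for the three-way skewed-associative cache, in which every
item has three possible slots. The exponent is tight, since every architecture has
a deterministic $O(k\log^2 k)$-competitive algorithm.
\end{abstract}

\section{Introduction}

A hardware cache has time to look for an item in only a few places. Its
architecture therefore limits the slots in which each item may be stored, and its
caching algorithm must decide where an item goes as well as which items to keep.
For a fully associative cache only the second decision matters, and randomization
lowers the competitive ratio from linear to logarithmic in the size of the cache.
The work on companion caches~\cite{BETW01,MS04} began an effort to extend this
theory to other architectures. The logarithmic bounds have since been extended,
up to a square, to all architectures, under the assumption that cached items can
be rearranged for free. In this paper we show that without this assumption the
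benefit of randomization almost entirely disappears.

\paragraph*{Problem Description:}
In \emph{restricted caching} there are $k$ slots, and every item has a fixed set of
permitted slots. A \emph{companion cache} is the special case in which a
set-associative cache is supplemented by a small fully associative one. Another
special case is the \emph{skewed-associative cache} of Seznec~\cite{S93}. It is
divided into $d$ banks, each indexed by a different hash function, and an item may
be stored at its hash location in any of the banks. The same organization underlies
cuckoo hashing.

Each architecture gives rise to two problems. With \emph{reorganization}, a cached
item can be moved to another permitted slot at no cost. Without reorganization, it
has to be written there, at the cost of a fault. In both cases we compare the cost
of an online algorithm with that of the optimal offline algorithm for the same
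problem.

\paragraph*{Previous Results:}
For a fully associative cache the deterministic competitive ratio is
$k$~\cite{ST85} and the randomized one is $\Theta(\log k)$~\cite{FKLMSY91}. Brehob
et al.~\cite{BETW01} introduced the companion cache problem, and
Peserico~\cite{P03} studied paging under arbitrary associativity. Mendel and
Seiden~\cite{MS04} considered a $w$-way set-associative cache with a companion of
size $n$. They showed that the deterministic ratio is $\Theta(nw)$ and that the
randomized ratio is $O(\log n\log w)$, and conjectured that the latter is
$\Theta(\log n+\log w)$. They also observed that for these caches reorganization
affects the ratio by at most a constant factor.

Buchbinder, Chen and Naor~\cite{BCN14} proved the conjecture and gave an
$O(\log^2k)$-competitive algorithm for every architecture. Their algorithm only
maintains a set of items that is independent in a matroid, and so it relies on
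reorganization (see~\cite{SK23}). The bound has also been quoted for the model in
which every write to a slot is charged~\cite{CHL22}. We are not aware of any
previous polylogarithmic upper bound, or any superlogarithmic randomized lower
bound, for restricted caching in that model.

Two related problems do charge for rearrangement. Chrobak et al.~\cite{CHL22} let
each \emph{request} name its own set of slots, and prove a randomized lower bound
of $\Omega(k)$ using exponentially many different sets. Sadeh and
Kaplan~\cite{SK23} cache the edges of a graph in a fixed number of matchings, and
prove a polynomial deterministic lower bound and a polylogarithmic randomized one.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|lccc|}
\multicolumn{4}{l}{Previous Results (randomized):}\\
\hline
Architecture & Cost of a move & Upper Bound & Lower Bound\\ \hline
companion \cite{MS04,BCN14} & $0$ or $1$ & $O(\log n+\log w)$ & $\Omega(\log n+\log w)$\\
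arbitrary \cite{BCN14,FKLMSY91} & $0$ & $O(\log^2k)$ & $\Omega(\log k)$\\
\hline
\multicolumn{4}{l}{}\\
\multicolumn{4}{l}{New Results (randomized):}\\
\hline
Architecture & Cost of a move & Upper Bound & Lower Bound\\ \hline
skewed & $1$ & $O(k\log^2k)$ & $k^{1-o(1)}$\\
skewed, private companion & $1$ & $O(\frac{k}{n+1}\log^2k)$ & $(\frac{k}{n+1})^{1-o(1)}$\\
skewed & $\rho$ & $O((1+\rho k)\log^2k)$ & $\rho k^{1-o(1)}$\\
\hline
\end{tabular}
\end{center}
\caption{Competitive ratios for a cache with $k$ slots. The new lower bounds hold
for three slots per item. The new upper bounds hold for every architecture, and the
first two are deterministic.}
\label{tab:results}
\end{table}

\paragraph*{Our Results:}
We show that without reorganization, every randomized algorithm for the three-way
skewed-associative cache has competitive ratio at least
\[
k\,/\,2^{O((\log k)^{2/3}(\log\log k)^{1/3})}=k^{1-o(1)}.
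\]
The same holds for any fixed number $d\ge3$ of banks, and for two banks that are
themselves two-way set-associative. A deterministic $O(k\log^2k)$ upper bound for
all architectures follows easily from a theorem on online matching~\cite{BHR19}.
Thus the worst-case ratio of restricted caching without reorganization is
$k^{1\pm o(1)}$, with or without randomization. In particular, the constant-factor
equivalence between the two models, valid for companion caches, fails in general by
a nearly linear factor.

We also determine, up to $k^{o(1)}$ factors, the effect of two natural remedies. If
the online algorithm alone is given a companion cache of size $n$, the ratio
becomes $k/(n+1)$. If a move costs $\rho$ times as much as a fault, it becomes
$1+\rho k$. Table~\ref{tab:results} summarizes the bounds.

The lower bound hides random bits in the positions of the cached items. Using long
rigid structures and repeated requests to make rearrangement expensive is a known
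device~\cite{SK23}. A path, however, hides only one bit, and once that bit is
revealed the adversary must pay to hide another. Our main step is to hide
$k^{1-o(1)}$ bits at once, each of which costs $k^{1-o(1)}$ to change when its turn
comes. To do so we implement Boolean gates by bipartite matchings and use them to
run a local decoder. The code is a standard one, based on Reed--Muller decoding
along lines; its many disjoint recovery sets are the property used in locally
decodable codes and batch codes~\cite{KT00,IKOS04}.

\section{The Problem}

An \emph{architecture} consists of $k$ slots and a set of items, each with a
nonempty set of permitted slots. A slot holds at most one item, and initially all
slots are empty. An algorithm may at any time \emph{write} an item into a permitted
slot, replacing its previous content. A write costs one, whether or not the item is
already cached elsewhere. Erasing is free. A requested item must be in the cache
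before the next request is revealed. A randomized online algorithm \alg\ is
\emph{$r$-competitive} if for some constant $a$ and every request sequence
$\sigma$,
\[
E[\cost_{\alg}(\sigma)]\le r\cdot\cost_{\opt}(\sigma)+a ,
\]
where \opt\ is the optimal offline algorithm.

The \emph{$(d,w,s)$-skewed cache} has $d$ banks. Each bank has $s$ \emph{sets} of
$w$ slots, so $k=dws$. An item has a \emph{type} $(t_1,\dots,t_d)$, and its
permitted slots are those of set $t_j$ in bank $j$, for $j=1,\dots,d$. The usual
$d$-way skewed-associative cache has $w=1$. We assume that there are at least $dw$
items of each type. This holds with high probability if types are assigned at
random and the memory contains a sufficiently large multiple of $dws^d\log s$
items.

We consider two ways of strengthening the online algorithm. A \emph{private
companion} of size $n$ consists of $n$ further slots, permitted to all items and
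not available to \opt. The basic problem has $n=0$. An algorithm with
\emph{bypassing} may serve a request at cost one without caching the item.

Allowing writes at arbitrary times is only a convenience, by the following standard
fact.

\begin{proposition}
Every algorithm without bypassing can be converted, online and at no extra cost, to
one that writes only the requested item, and only on a fault.
\end{proposition}
\begin{proof}
Simulate the given algorithm, and on a fault write the item into a slot in which
the simulated algorithm holds it. Two consecutive writes to one slot are of
different items, so the simulated algorithm wrote to that slot between them. It
also wrote there no later than our first write.
\end{proof}

Logarithms are in base two, and we put $\eps(x)=(\log\log x/\log x)^{1/3}$.

\section{An Upper Bound on the Competitive Ratio}

We use the following result of Bernstein, Holm and
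Rotenberg~\cite[Theorem~1]{BHR19}. Suppose that $v$ vertices on one side of a
bipartite graph arrive one at a time, with their edges, and that each is matched
along a shortest augmenting path. Then the total number of changes to the matching
is $O(v\log^2v)$.

\begin{theorem}\label{thm:upper}
For every architecture with $k\ge2$ slots and every $0\le n\le k$, there is a
deterministic algorithm with a private companion of size $n$ whose competitive
ratio is $O(\frac{k}{n+1}\log^2k)$.
\end{theorem}
\begin{proof}
Partition the requests into \emph{phases}, each a maximal run of requests whose
items can be held simultaneously in the $k+n$ slots. The algorithm erases its cache
at the start of a phase, and inserts each new item along a shortest augmenting path
in the graph of items and permitted slots. A phase has at most $2k$ distinct items,
so it costs $O(k\log^2k)$.

Let $Q$ consist of the items of a completed phase and the item that starts the next
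one. Any content of the $k$ main slots omits at least $n+1$ items of $Q$, since
otherwise $Q$ would fit in the $k+n$ slots. Apply this to the cache of \opt\ just
after the first request of the phase. It follows that \opt\ makes at least $n+1$
writes between that moment and the service of the first request of the next phase.
These time intervals are disjoint.
\end{proof}

\section{Switches}\label{sec:switch}

We carry out the construction with abstract \emph{cells} and \emph{tokens}, which
will later be simulated by slots and items. Every token has one, two or three
permitted cells.

\begin{definition}
A \emph{switch} $\Gamma$ consists of a set of cells, two distinct \emph{terminals}
$\tau^0,\tau^1$ among them, and a set of tokens whose permitted cells all belong to
$\Gamma$. There is exactly one more cell than there are tokens. A \emph{placement
of value $b\in\{0,1\}$} puts the tokens in distinct permitted cells and leaves
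$\tau^b$ empty. The \emph{length} $\lambda(\Gamma)$ is the minimum, over a placement
of value $0$ and a placement of value $1$, of the number of tokens that they put in
different cells.
\end{definition}

The \emph{basic switch} has two cells and one token, permitted in both. Its length
is one. We build other switches by three operations. Let $\Gamma_1$ and $\Gamma_2$
be switches with no common cell or token, with terminals $\alpha^0,\alpha^1$ and
$\beta^0,\beta^1$ respectively.

\begin{description}
\item[Negation.] The switch $\neg\Gamma_1$ is $\Gamma_1$ with the names of its
terminals exchanged. This negates values and preserves the length.
\item[Series.] The switch $\Gamma_1\circ\Gamma_2$ is the union of $\Gamma_1$ and
$\Gamma_2$ with one new token, permitted in $\alpha^1$ and $\beta^0$. Its terminals
are $\tau^0=\alpha^0$ and $\tau^1=\beta^1$.
\item[Conjunction.] The switch $\Gamma_1\wedge\Gamma_2$ is the union of $\Gamma_1$
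and $\Gamma_2$ with two new cells $\tau^0,\tau^1$, which are its terminals, and
three new tokens with the following permitted cells:
\[
e_1:\ \{\alpha^1,\tau^1\},\qquad
e_2:\ \{\alpha^0,\beta^0,\tau^0\},\qquad
e_3:\ \{\alpha^0,\beta^1,\tau^1\}.
\]
\end{description}
In each case there is again one more cell than there are tokens.

\begin{proposition}\label{prop:gates}
Every placement of $\Gamma_1\circ\Gamma_2$ or of $\Gamma_1\wedge\Gamma_2$ restricts
to placements of $\Gamma_1$ and $\Gamma_2$. Moreover, for placements of $\Gamma_1$
and $\Gamma_2$ of values $x$ and $y$:
\begin{enumerate}
\item They extend to a placement of $\Gamma_1\circ\Gamma_2$ of value $z$ if and
only if $x=y=z$.
\item They extend to a placement of $\Gamma_1\wedge\Gamma_2$ of value $z$ if and
only if $z=x\wedge y$.
\end{enumerate}
Consequently $\lambda(\Gamma_1\circ\Gamma_2)\ge\lambda(\Gamma_1)+\lambda(\Gamma_2)$
and $\lambda(\Gamma_1\wedge\Gamma_2)\ge\min\{\lambda(\Gamma_1),\lambda(\Gamma_2)\}$.
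\end{proposition}
\begin{proof}
A placement of the combined switch fills all its non-terminal cells, and hence all
non-terminal cells of $\Gamma_1$. Only tokens of $\Gamma_1$ are permitted there. So
the one cell of $\Gamma_1$ not used by its own tokens is a terminal $\alpha^x$.
Likewise the tokens of $\Gamma_2$ leave a terminal $\beta^y$.

In the series, one of $\alpha^x,\beta^y$ must take the new token and the other must
be $\tau^z$. For $z=0$ this means that $x=0$ and the token is in $\beta^y$, which
is permitted exactly when $y=0$. The case $z=1$ is symmetric.

In the conjunction, $e_1,e_2,e_3$ must fill $\alpha^x,\beta^y,\tau^{1-z}$. If $z=1$,
then $e_1$ must be in $\alpha^1$, and $\tau^0$ can only be filled by $e_2$. This
leaves $e_3$ for $\beta^y$, so $x=y=1$. If $z=0$, then $e_2$ is in $\alpha^0$ or
$\beta^0$, so $x\wedge y=0$. Conversely, the required extensions are:
\[
\begin{array}{cc|ccc|c}
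x&y&e_1&e_2&e_3&z\\ \hline
0&0&\tau^1&\beta^0&\alpha^0&0\\
0&1&\tau^1&\alpha^0&\beta^1&0\\
1&0&\alpha^1&\beta^0&\tau^1&0\\
1&1&\alpha^1&\tau^0&\beta^1&1
\end{array}
\]
Finally, two placements of different values have different values on both parts of
a series, and on at least one part of a conjunction. This gives the length bounds.
\end{proof}

A switch cannot be used twice in a formula, so repeated variables require separate
switches.

\begin{proposition}\label{prop:parity}
Let $1\le j\le 2^r$. Suppose we have $j$ groups of $2^r$ switches, all disjoint and
of length at least $\ell$. Some of them can be combined by negations and
conjunctions into a switch of length at least $\ell$ with the following property.
For all $x_1,\dots,x_j\in\{0,1\}$, any placements of the constituent switches in
which those of group $i$ have value $x_i$ extend to a placement of value
$x_1\oplus\dots\oplus x_j$.
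\end{proposition}
\begin{proof}
We have $x\oplus y=\neg(x\wedge y)\wedge\neg(\neg x\wedge\neg y)$. Applying this
along a binary tree of depth at most $r$ gives a formula for the parity in which
every variable occurs at most $2^r$ times. Substitute a different switch of group
$i$ for each occurrence of $x_i$, and apply Proposition~\ref{prop:gates} from the
leaves up.
\end{proof}

The length bound covers all placements, including those that give different values
to switches in the same group. We therefore never need to force the online
algorithm to keep the groups consistent.

\begin{example}
Suppose an offline algorithm holds three groups of switches of length $\ell$, with
values $x$, $y$ and $x\oplus y$. By adding a constant number of tokens it can put a
switch of value $x$ in series with one computing $y\oplus(x\oplus y)$. The result
has value $x$ and length at least $2\ell$. After replacing only the added tokens,
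it has in the same way a switch of value $y$ and length at least $2\ell$. Both the
length and the number of hidden bits have doubled, and the original switches have
not moved.
\end{example}

\section{The Lower Bound for Randomized Algorithms}

The remainder of the paper proves the following theorem.

\begin{theorem}\label{thm:lower}
There are absolute constants $\kappa$ and $\mu_0$ with the following property. Let
$d\ge3$, or let $d=2$ and $w\ge2$. Let $n\ge0$ and suppose that
$\mu=s/(n+1)\ge\mu_0$. Then every randomized online algorithm for the
$(d,w,s)$-skewed cache has competitive ratio at least $\mu^{1-\kappa\eps(\mu)}$,
even with bypassing and a private companion of size $n$.
\end{theorem}

\subsection{Basic Definitions and Proof Overview}

The adversary presents one switch per round, together with a request that forces
its value to be a new random bit. The online algorithm pays a constant fraction of
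the length of the switch, in expectation. The offline algorithm knows all the bits
in advance and must be able to pass cheaply from each round to the next. The
following definition expresses this requirement.

\begin{definition}
A \emph{$(K,N,\ell,W)$-schedule} consists of at most $K$ cells, switches
$\Gamma_1,\dots,\Gamma_N$ of length at least $\ell$ on subsets of these cells, and
sets of tokens $I_1,\dots,I_N$. For every $b\in\{0,1\}^N$ there must exist sets
$C_1,\dots,C_N$ of (token, cell) pairs such that:
\begin{enumerate}
\item $C_i$ puts the tokens of $I_i$ in distinct permitted cells.
\item The pairs of $C_i$ whose cell belongs to $\Gamma_i$ form a placement of
$\Gamma_i$ of value $b_i$.
\item $\sum_{i=1}^N|C_i\setminus C_{i-1}|\le W$, where $C_0=\emptyset$.
\end{enumerate}
\end{definition}

Note that $\Gamma_i$ and $I_i$ do not depend on $b$, whereas $C_i$ may depend on
all of $b$. In Section~\ref{sec:construct} we build schedules in which $N$, $\ell$
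and $W$ are all $K^{1\pm o(1)}$ (Lemma~\ref{lem:schedule}). The construction is
recursive. Each level combines many copies of the level below and produces many
bits before those copies advance to their next round. The large lower levels thus
change rarely, and only the small top levels change often. In
Section~\ref{sec:analysis} we turn a schedule into requests to a skewed cache and
obtain the lower bound $N\ell/(24(W+N))$ (Lemma~\ref{lem:ratio}).

\subsection{Construction of Schedules}\label{sec:construct}

Fix $m\ge2$ and $q=2^r\ge m^m$, and put
\[
A=q^{m+1},\qquad B=q^{m-1}.
\]
Call $f:\F_q^m\to\F_2$ a \emph{codeword} if its sum over every affine line is zero.
We include the proof of the following standard estimate.

\begin{proposition}\label{prop:code}
There is a set $J\subseteq\F_q^m$ of $B$ points such that every function
$J\to\F_2$ extends to a codeword.
\end{proposition}
\begin{proof}
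For $0\le j\le q-2$ we have $\sum_{t\in\F_q}t^j=0$ (with $t^0=1$). Hence every
$m$-variate polynomial over $\F_q$ of total degree at most $q-2$ sums to zero on
every line. Distinct such polynomials define distinct functions. So over $\F_q$ the
line equations have a solution space of dimension at least
\[
\binom{q-2+m}{m}\ge(q/m)^m\ge B .
\]
The equations have coefficients in $\F_2$, so their rank over $\F_2$ is the same.
The codewords thus form a space of dimension at least $B$. Take for $J$ the
positions of $B$ independent columns of a generator matrix.
\end{proof}

\begin{proposition}\label{prop:step}
If there is a $(K,N,\ell,W)$-schedule, then there is an
\[
\bigl(A(K+2),\ BN,\ B\ell,\ AW+3ABN\bigr)\text{-schedule}.
\]
\end{proposition}
\begin{proof}
For each point of $\F_q^m$ take $q$ disjoint copies of the given schedule, $A$
copies in all. Add a pool of $2A$ further cells. The new rounds are the pairs
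$(i,p)$ with $1\le i\le N$ and $p\in J$, ordered first by $i$ and then by a fixed
order on $J$.

We define the switch $\Gamma_{i,p}$. For each line $L$ through $p$, apply
Proposition~\ref{prop:parity} to the $q-1$ points of $L\setminus\{p\}$, where the
group of a point consists of its $q$ copies of $\Gamma_i$. This gives a switch of
length at least $\ell$. The sets $L\setminus\{p\}$ are disjoint, so the switches of
different lines use different copies. Let $\Gamma_{i,p}$ be the series of all of
them. There are $(q^m-1)/(q-1)\ge B$ lines through $p$, so
$\lambda(\Gamma_{i,p})\ge B\ell$.

At most $A$ copies of $\Gamma_i$ are used, so there are fewer than $A$ series and
conjunction operations. They need at most $2A$ new cells, which we take from the
pool, and at most $3A$ new tokens, which we create for this round alone. Let
$I_{i,p}$ consist of these tokens and of the sets $I_i$ of all $A$ copies, used or
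not.

Now let bits $b_{i,p}$ be given. For each $i$ choose a codeword $f_i$ with
$f_i(p)=b_{i,p}$ for all $p\in J$. In every copy belonging to a point $u$, use the
sets $C_1,\dots,C_N$ provided for the string $(f_1(u),\dots,f_N(u))$. In round
$(i,p)$, take the union of the sets $C_i$ of all copies. Each copy of $\Gamma_i$ at
$u$ then has value $f_i(u)$. For every line $L$ through $p$,
\[
\bigoplus_{u\in L\setminus\{p\}}f_i(u)=f_i(p)=b_{i,p}.
\]
By Propositions~\ref{prop:parity} and~\ref{prop:gates}, the placements of the
copies extend to a placement of $\Gamma_{i,p}$ of value $b_{i,p}$. The new tokens go
only into pool cells and empty terminals of the copies. Adding them to the union
therefore gives a set $C_{i,p}$ satisfying conditions~1 and~2.

Each copy changes only when $i$ changes, and contributes at most $W$ to the sum in
condition~3. The new tokens contribute at most $3A$ in each of the $BN$ rounds.
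\end{proof}

\begin{lemma}\label{lem:schedule}
For every sufficiently large $K$ there is a $(K,N,\ell,W)$-schedule with
\[
\frac{N\ell}{W+N}\ge K^{1-O(\eps(K))}.
\]
\end{lemma}
\begin{proof}
The basic switch is a $(2,1,1,1)$-schedule. After $h$ applications of
Proposition~\ref{prop:step} the parameters satisfy $N_h=\ell_h=B^h$ and
\[
\frac{K_h}{A^h}=\frac{K_{h-1}}{A^{h-1}}+\frac{2}{A^{h-1}},\qquad
\frac{W_h}{A^h}=\frac{W_{h-1}}{A^{h-1}}+3B\Bigl(\frac BA\Bigr)^{h-1}.
\]
Summing the geometric series gives $K_h\le6A^h$ and $W_h\le7BA^h$. For $h=m$ we
obtain a schedule on at most $6q^{m^2+m}$ cells with
\begin{equation}\label{eq:quality}
\frac{N\ell}{W+N}\ge\frac{B^{2m}}{8BA^m}=\frac18\,q^{m^2-4m+1}.
\end{equation}

Let $r_m=\lceil m\log m\rceil$. Choose the largest $m$ for which
$6\cdot2^{(m^2+m)r_m}\le K$, and take $q=2^{r_m}$. Since $r_{m+1}=r_m+O(\log m)$,
the maximality of $m$ gives
\[
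\log K\le\log6+(m^2+3m+2)r_{m+1}=m^2r_m+O(m^2\log m).
\]
The logarithm of~\eqref{eq:quality} is therefore at least $\log K-O(m^2\log m)$.
Finally $m^3\log m\le\log K$, so
\[
m^2\log m=(m^3\log m)^{2/3}(\log m)^{1/3}\le\eps(K)\log K. \qedhere
\]
\end{proof}

\subsection{Analysis of the Competitive Ratio}\label{sec:analysis}

Let $d,w,n$ be as in Theorem~\ref{thm:lower}, and put $\nu=4(n+1)$. Fix a
$(K,N,\ell,W)$-schedule with $\nu(K+2)\le s$, and number its cells from $1$ to at
most $K$.

\subsubsection{The Request Sequence}

Choose $\nu$ disjoint \emph{blocks}, each consisting of $K+2$ sets from every bank.
Every block runs its own copy of the schedule, and a private companion will be too
small to help in most of them. We describe one block, numbering its sets in each
bank $0,\dots,K+1$.

The \emph{fillers} of the block are the following items:
\begin{itemize}
\item $dw$ items of type $(0,\dots,0)$;
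\item $w-1$ items of type $(0,\dots,0,c)$, for each $1\le c\le K$;
\item if $w\ge2$, also $w-2$ items of type $(j,0,\dots,0)$, for each
$1\le j\le K+1$.
\end{itemize}
Suppose that all the fillers are stored in the block. Those of the first kind
occupy all the sets numbered $0$, so every other filler is in its one set with a
nonzero number. Exactly one slot is left in set $c$ of bank $d$; it represents
cell $c$. We also obtain $K+1$ \emph{buckets} of two slots each. If $w\ge2$, bucket
$j$ is what is left of set $j$ in bank $1$. If $w=1$, then $d\ge3$, and bucket $j$
consists of set $j$ in banks $1$ and $2$. Define the type
\[
\theta(j,c)=\begin{cases}(j,0,\dots,0,c)&w\ge2,\\ (j,j,0,\dots,0,c)&w=1,\end{cases}
\]
where the run of zeros may be empty. With the fillers in place, an item of type
$\theta(j,c)$ can be stored only in bucket $j$ or in cell $c$.

In round $i$, assign distinct buckets among $1,\dots,K$ to the tokens of $I_i$, so
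that a token of $I_{i-1}\cap I_i$ keeps its bucket. This is possible because
$|I_i|\le K$, and it is done independently of the bits. For $b\in\{0,1\}$, the
\emph{$b$-probe} of round $i$ is an additional token whose only permitted cell is
the terminal $\tau^b$ of $\Gamma_i$. It is assigned bucket $K+1$.

Each token is represented by three items, called its \emph{helpers}. List its
permitted cells as $c_1,c_2,c_3$, with repetitions if necessary, and let $j$ be its
bucket. For $g=1,2,3$, its $g$th helper is the $g$th item of type $\theta(j,c_g)$.
These items exist because $dw\ge3$. They are distinct and are not fillers, and
tokens with different buckets have different helpers. Since a bucket has two slots,
storing all three helpers forces one of them into a permitted cell of the token.

Let $R_i(b)$ consist of the fillers, the helpers of the tokens of $\Gamma_i$, and
the helpers of the $b$-probe. In \emph{round} $i$, every block draws a fresh
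uniform bit $b$. We list the items of the resulting sets $R_i(b)$ of all the
blocks, and request this list $\nu\ell$ times over. A \emph{run} consists of rounds
$1,\dots,N$. The random sequence $\sigma_T$ consists of $T$ independent runs.

\subsubsection{Upper Bound on \opt}

\begin{proposition}\label{prop:opt}
For every outcome of the bits, $\cost_{\opt}(\sigma_T)\le k+3T\nu(W+N)$.
\end{proposition}
\begin{proof}
Write the fillers once and keep them, at a cost of at most $k$. Fix a block and a
run, with bits $b_1,\dots,b_N$, and let $C_1,\dots,C_N$ be the corresponding sets
of pairs. The terminal $\tau^{b_i}$ of $\Gamma_i$ is empty in $C_i$, so we can put
the $b_i$-probe there. In round $i$, for every token of $I_i$ and for the probe,
store a helper in the cell of the token and the other two in its bucket. This
stores all of $R_i(b_i)$.

The tokens in $C_i\cap C_{i-1}$ keep their cells and buckets and need no writes.
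Every other token, and the probe, needs at most three. The block thus costs at most
$3(W+N)$ per run.
\end{proof}

\subsubsection{Lower Bound on the Online Algorithm}

Fix a block and a round $i$. Let $\mathcal S_b$ be the set of possible contents of
the block's slots that include every item of $R_i(b)$.

\begin{proposition}\label{prop:far}
If $S_0\in\mathcal S_0$ and $S_1\in\mathcal S_1$, then at least $\ell$ slots are
occupied in both, by different items.
\end{proposition}
\begin{proof}
In $S_b$ all fillers are in place. So every token of $\Gamma_i$, and also the
$b$-probe, has a helper in one of its permitted cells. The number of these tokens
equals the number of cells of $\Gamma_i$. Hence each cell of $\Gamma_i$ holds a
helper of exactly one token, and each token is represented in exactly one cell. The
probe takes $\tau^b$, so the other tokens form a placement $P_b$ of value $b$.

At least $\ell$ tokens have different cells in $P_0$ and $P_1$. Let $e$ be one of
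them and let $c$ be its cell in $P_0$. In $S_0$, a slot of set $c$ in bank $d$
holds a helper of $e$. In $S_1$ that set is full, with $w-1$ fillers and a helper
of another token or of the probe. So this slot holds a different item in $S_1$.
Different tokens $e$ give different slots.
\end{proof}

\begin{proposition}\label{prop:online}
The expected cost of any online algorithm in any round is at least $\nu\ell/8$,
even with bypassing and a private companion of size $n$.
\end{proposition}
\begin{proof}
Condition on the random choices of the algorithm and on the bits of all earlier
rounds. This determines the cache at the start of the round, while the bits of the
round remain uniform. For a given block, let $\delta_b$ be the least number of
writes to its slots that lead from its current content to a member of
$\mathcal S_b$. A slot in which $S_0$ and $S_1$ hold different items must be
written in order to reach at least one of the two. So Proposition~\ref{prop:far}
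gives
\[
\delta_0+\delta_1\ge\ell .
\]
Call the block \emph{far} if $\delta_b\ge\ell/2$ for the bit $b$ that it draws. The
number $Z$ of far blocks satisfies $E[Z]\ge\nu/2$.

We claim that the round costs at least $(Z-n)\ell/2$. If the algorithm pays in each
of the $\nu\ell$ passes over the list, this is clear. Otherwise some pass has no
writes and no bypasses, and at its start all the listed items are cached. The
companion contains items of at most $n$ blocks. Every other block has reached a
member of its set $\mathcal S_b$, and at least $Z-n$ of these blocks are far. This
proves the claim. Since $n\le\nu/4$, the expected cost is at least
$(\nu/2-n)\ell/2\ge\nu\ell/8$.
\end{proof}

\begin{lemma}\label{lem:ratio}
The competitive ratio of any such algorithm is at least $N\ell/(24(W+N))$.
\end{lemma}
\begin{proof}
Suppose that it is $r$-competitive with additive constant $a$. Averaging over
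$\sigma_T$ and applying Propositions~\ref{prop:opt} and~\ref{prop:online},
\[
TN\nu\ell/8\le r\bigl(k+3T\nu(W+N)\bigr)+a .
\]
Divide by $T$ and let $T$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $K=\lfloor s/\nu\rfloor-2$, which lies between $\mu/5$ and $\mu$ when $\mu$ is
large. Apply Lemma~\ref{lem:ratio} to the schedule of Lemma~\ref{lem:schedule}.
\end{proof}

For fixed $d$ and $w$ we have $s=\Theta(k)$, and Theorems~\ref{thm:upper}
and~\ref{thm:lower} give the following.

\begin{corollary}
Fix $d$ and $w$ with $d\ge3$, or with $d=2$ and $w\ge2$. The deterministic and
randomized competitive ratios of the $(d,w,s)$-skewed cache are both
$k^{1\pm o(1)}$. With a private companion of size $n=o(k)$, both lie between
$(\frac{k}{n+1})^{1-o(1)}$ and $O(\frac{k}{n+1}\log^2k)$.
\end{corollary}

\begin{corollary}
Fix $d$ and $w$ as above, and suppose that writing an item which is already cached
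costs only $\rho\in[0,1]$. Then the randomized competitive ratio is
$(1+\rho k)\,k^{\pm o(1)}$.
\end{corollary}
\begin{proof}
Every write costs at least $\rho$ and at most one, so Theorem~\ref{thm:lower} gives
the lower bound $\max\{1,\rho k^{1-o(1)}\}$. For the upper bound, hold the same set
of items as the algorithm of~\cite{BCN14}. In expectation it fetches $O(\log^2k)$
times as many items as the optimum with free reorganization, whose cost is at most
that of \opt. Each fetch can be carried out along an augmenting path with at most
$k$ moves. The ratio is thus $O((1+\rho k)\log^2k)$.
\end{proof}

\section{Concluding Remarks}

Without reorganization, the randomized competitive ratio of restricted caching is
$k^{1\pm o(1)}$, and three permitted slots per item are enough to attain it. We
leave open the size of the $k^{o(1)}$ factor. In the lower bound it comes from the
trade-off between the rate and the locality of the code.

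One bank gives ordinary set-associative caching, so the only skewed cache not
covered is the one with $d=2$ and $w=1$, the original design of~\cite{S93}. Our
method does not apply to it. If every token has at most two permitted cells, the
tokenwise majority of three placements is again a placement. Such tokens cannot
implement a conjunction, because the majority of its valid triples $(0,1,0)$,
$(1,0,0)$ and $(1,1,1)$ is the invalid triple $(1,1,0)$. We conjecture that the
randomized ratio of this cache is polylogarithmic in $k$.

\end{document}
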